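\documentclass[leqno,12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}{Lemma}[section]
\numberwithin{equation}{section}

\def\R{{\mathbb{R}}}
\def\L{{\mathcal L}}
\def\F{{\mathcal F}}
\def\K{{\mathcal K}}
\def\a{\mathfrak{q}}
\def\1{{\bf 1}}
\def\e{{\rm e}}
\def\dd{\,{\rm d}}
\def\eps{\varepsilon}

\begin{document}

\title[A nonlocal Stefan problem without symmetry]{\bf The nonlocal Stefan problem with a sharp free boundary in arbitrary domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove global existence, uniqueness and $L^1$ stability for the nonlocal one-phase Stefan problem of Cort\'azar, Quir\'os and Wolanski in any dimension, with an arbitrary measurable initial habitat and no symmetry assumption. The kernel may be any probability density, and reaction terms are allowed. We also show that finite perimeter is preserved, find the exact large time behaviour in bounded habitats, and recover the classical Stefan problem by rescaling the kernel.
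\end{abstract}

\maketitle

\section{Introduction}

This paper removes the symmetry assumptions from the existence and uniqueness theory of the nonlocal Stefan problem introduced by Cort\'azar, Quir\'os and Wolanski in~\cite{CQW}.

In that model a population with density $u$ lives in a habitat $\Omega_t\subset\R^N$, and its members jump according to a probability density $J$. Thus,
\begin{equation}\label{eq:heat}
\partial_tu=\L u:=J*u-u\quad\text{in }\Omega_t,\qquad u=0\quad\text{outside }\Omega_t.
\end{equation}
An individual whose jump is aimed at the hostile region $\Omega_t^c$ dies on crossing the boundary. The boundary advances at each point at the rate at which mass is lost through that point. If $\Omega_t=(-\infty,s(t))$, this means that $\dot s=\int_s^\infty J*u$.

The problem is solved in~\cite{CQW} when the habitat is a half-line, an interval, or a ball with radial data. For other habitats the rule is given there in words only. The authors point out that a global theory requires a weak notion of solution, and they leave it for future work.

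We transcribe the rule as follows. Let $P_E(y,z)$ be the point where the segment from $y$ to $z$ first leaves the set $E$. We ask that, for all $\varphi\in C_c(\R^N)$ and $t>0$,
\begin{equation}\label{eq:stefan}
\int_{\R^N}(\1_{\Omega_t}-\1_{\Omega_0})\varphi=\int_0^t\!\int_{\Omega_s}\!\int_{\Omega_s^c}J(z-y)\,u(y,s)\,\varphi\big(P_{\Omega_s}(y,z)\big)\dd z\dd y\dd s.
\end{equation}
Our only additions to the description in~\cite{CQW} are that jumps are straight and that the first crossing is the fatal one. Condition~\eqref{eq:stefan} makes sense for measurable sets, and it reduces to the known conditions in the symmetric cases.

Our main result, Theorem~\ref{thm:main}, says that \eqref{eq:heat}--\eqref{eq:stefan} has a unique global solution, which depends on the data in a Lipschitz way in $L^1$. For the kernels of~\cite{CQW} this holds for every measurable $\Omega_0$ and every nonnegative $u_0\in L^1(\Omega_0)$.

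There are two obstacles. The point $P_E$ is discontinuous with respect to $E$, since a very thin hostile layer intercepts jumps as well as a thick one. Moreover, the comparison principle is false. Both are overcome by an elementary observation: if two individuals make nearby parallel jumps in two different habitats, the one who dies earlier does so next to the path that the other one travels alive. After doubling variables, this gives an inequality which yields uniqueness, and which also shows that limits of approximate solutions have a sharp free boundary.

Section~\ref{sect:general} contains this theory. We also show there that the habitat spreads with finite speed, and that for data of bounded variation it keeps a finite perimeter and satisfies a pointwise Stefan condition. We do not prove smoothness of the free boundary or continuity of $u$. In Section~\ref{sect:bounded} we obtain the exact decay rate and the asymptotic profile in bounded habitats; the rate was left open in~\cite[Section 3]{CQW} even for an interval. Section~\ref{sect:local} deals with the local limit.

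The one-dimensional problem with a reaction term was studied independently by Cao, Du, Li and Li~\cite{CDLL}. Du and Ni~\cite{DN} treated the radial problem with reaction, for bounded continuous kernels. A version with the fractional Laplacian, which our hypotheses do not cover, is solved in~\cite{CDN}. We know of no earlier well-posedness result for this free boundary law in several dimensions without radial symmetry. In~\cite{DN2} the one-dimensional local problem is approximated by nonlocal ones with a modified boundary condition, and the modification is conjectured to be necessary. Theorem~\ref{thm:local} shows that it is not, at least for $L^1$ convergence and in the absence of reaction.

A different nonlocal Stefan problem, in which mass is deposited where the jump ends, is well posed in any dimension and has the same local limit~\cite{BChQ,CLZ}. Its solutions have mushy regions and may nucleate.

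Several of our tools come from conservation laws. Doubling of variables is due to Kru\v{z}kov~\cite{K}. The idea of using the uniqueness inequality to show that a relaxed solution is a true one is DiPerna's~\cite{DP}, and our use of $\chi(1-\chi)$ is close to Perthame's argument in~\cite{P}. The compactness step is a simple case of velocity averaging~\cite{GLPS}.

\section{The problem in an arbitrary habitat}\label{sect:general}

\noindent\emph{Notation. } Sets and functions are Borel, and are identified if they agree almost everywhere. We write $u(t)=u(\cdot,t)$, $M(t)=\int u(t)$, $\|\cdot\|_q$ for the norm of $L^q(\R^N)$, $\F$ for the Fourier transform, and $\rho_\eps$ for a standard even mollifier. Given $\chi:\R^N\to[0,1]$, $y,h\in\R^N$ and $\theta\in[0,1]$, let
\[
H_\chi(y,h,\theta)=\int_0^\theta\big(1-\chi(y+rh)\big)\dd r,\qquad
\Theta_\chi(y,h)=\max\{\theta\in[0,1]:H_\chi(y,h,\theta)=0\}.
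\]
We set $\Theta_E=\Theta_{\1_E}$ and $P_E(y,y+h)=y+\Theta_E(y,h)h$. By Fubini's theorem, changing $\chi$ on a null set changes $\Theta_\chi(\cdot,h)$ only on a null set.

In general we only assume that $J\ge0$ and $\int J=1$. We say that (H) holds if, as in~\cite{CQW}, $J$ is also continuous, radial, positive in $B(0,d)$ and zero elsewhere. We allow a reaction term $f(x,t,u)$ with
\[
f(x,t,0)=0,\qquad |f(x,t,a)-f(x,t,b)|\le\Lambda|a-b|,
\]
and a set $\Sigma$, possibly empty, where the density is kept fixed.

\medskip

\noindent\textsc{Problem (G)}: Given sets $\Sigma\subset\Omega_0\subset\R^N$ and $u_0\in L^1_+(\R^N)$ such that $u_0=0$ outside $\Omega_0$ and $J*u_0\in L^\infty(\R^N)$, find $u\in C([0,\infty);L^1_+(\R^N))$ and a set $\Omega\subset\R^N\times[0,\infty)$, with sections $\Omega_t$, such that \eqref{eq:stefan} holds and, for all $t\ge 0$,
\[
u(t)=u_0+\int_0^t\1_{\Omega_s\setminus\Sigma}\big(\L u+f(\cdot,s,u)\big)\dd s,\qquad u(t)=0\ \text{outside }\Omega_t.
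\]

\medskip

The condition on $J*u_0$ is automatic if $J$ or $u_0$ is bounded. Since \eqref{eq:stefan} is an identity between measures, $\Omega_t$ increases with $t$ and
\begin{equation}\label{eq:volume}
|\Omega_t\setminus\Omega_0|=\int_0^t\!\int_{\Omega_s^c}J*u.
\end{equation}
In particular, $M(t)+|\Omega_t\setminus\Omega_0|=M(0)$ if $f=0$ and $\Sigma=\emptyset$.

The solutions found in~\cite{CQW,CDLL,DN} solve Problem~(G), after constants are scaled out. Indeed, if $\Omega_s$ is an interval or a half-line, the exit points are its ends. In the radial case the mass $\int_{\Omega_s^c}J*u$ is spread uniformly over $\partial\Omega_s$. The problem on the half-line with Dirichlet datum $A$ corresponds to $\Omega_0=(-\infty,s_0)$, $\Sigma=(-\infty,0)$ and $u_0=A\1_{(-d,0)}$ in $\Sigma$. Finally, the reactions in~\cite{CDLL,DN} are locally Lipschitz and nonpositive for large $u$, and the data are bounded, so $f$ can be truncated.

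\subsection{Existence and uniqueness}
Fix $T>0$, and let $\beta=\1_{\Sigma^c}$ and $\chi_0=\1_{\Omega_0}$. If $(u,\Omega)$ is a solution and $\chi=\1_\Omega$, then
\begin{equation}\label{eq:u}
\partial_tu=\beta\big(\chi\,J*u-u+f(x,t,u)\big),\qquad u(0)=u_0.
\end{equation}
We begin with this equation for a given $\chi$.

\begin{lema}\label{lem:u}
Let $\chi:\R^N\times[0,T]\to[0,1]$ be nondecreasing in $t$. Then \eqref{eq:u} has a unique solution $u\in C([0,T];L^1(\R^N))$. There are $v\in C([0,T];L^1(\R^N))$ and constants $K$, $C_0$, independent of $\chi$ and valid also for all smaller nonnegative data, such that
\begin{equation}\label{eq:bounds}
0\le u\le v,\qquad \|J*u(t)\|_\infty\le K,\qquad u\le C_0\chi\ \text{ outside }\Omega_0.
\end{equation}
If $u_0$ is bounded, so is $v$. If $\hat u$ corresponds to $\hat\chi$ and to another datum, then
\begin{equation}\label{eq:diff}
\partial_t|u-\hat u|\le\hat\chi\,J*|u-\hat u|+|\chi-\hat\chi|\,J*u+(\Lambda-\beta)|u-\hat u|.
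\end{equation}
\end{lema}

\begin{proof}
The right-hand side of \eqref{eq:u} is Lipschitz in $L^1$, which gives existence and uniqueness. Since $\partial_tu_-\le J*u_-+\Lambda u_-$, we have $u\ge0$. Iterating the inequality $\partial_tu\le J*u+\Lambda u$ we get
\[
u\le v:=\e^{\Lambda t}\sum_{n\ge0}\frac{t^n}{n!}J^{*n}*u_0,
\]
so we may take $K=\e^{(1+\Lambda)T}\|J*u_0\|_\infty$. Outside $\Omega_0$ we have $u(0)=0$ and $\partial_tu\le K\chi+\Lambda u$. As $\chi$ is nondecreasing, $u\le KT\e^{\Lambda T}\chi$ there. To obtain \eqref{eq:diff}, subtract the equations and multiply by the sign of $u-\hat u$.
\end{proof}

The next lemma allows us to evaluate $\chi$ at a prescribed point of a jump.

\begin{lema}\label{lem:path}
Let $\chi:\R^N\to[0,1]$. For every $h\in\R^N$ and every $\theta\in[0,1]$,
\[
\chi(y+\theta h)\ge\chi(y)\1_{\{\theta\le\Theta_\chi(y,h)\}}\quad\text{for a.e. }y.
\]
\end{lema}

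\begin{proof}
This is trivial if $\theta=0$. Let $\theta>0$, and let $E$ be a bounded subset of $\{y:\Theta_\chi(y,h)\ge\theta\}$. The function $r\mapsto\int_E(1-\chi(y+rh))\dd y$ is continuous and nonnegative, and its integral over $(0,\theta)$ is zero. Hence it vanishes at $r=\theta$.
\end{proof}

We now relax \eqref{eq:stefan}, allowing for mushy regions and for deaths at random points before the exit. Let $Z_t=\R^N\times\R^N\times(0,t)$. A \emph{generalized front} is a triple $(\chi,m,p)$ made of a function $\chi:\R^N\times[0,T]\to[0,1]$ with $\chi(0)=\chi_0$, a function $m\in L^1_+(Z_T)$, and a measurable family $p_{y,h,t}$ of probability measures on $[0,1]$, with the following two properties.
\begin{itemize}
\item[(a)] For all $t\in[0,T]$, $(\chi(t)-\chi_0)\dd x=\int_0^t\mu_s\dd s$, where
\[
\langle\mu_s,\varphi\rangle=\iint m(y,h,s)\int_{[0,1]}\varphi(y+\theta h)\dd p_{y,h,s}(\theta)\dd y\dd h.
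\]
\item[(b)] Almost everywhere in $\{m>0\}$, the measure $p_{y,h,t}$ is carried by $[0,\Theta]$, where $\Theta=\Theta_{\chi(t)}(y,h)$.
\end{itemize}
Here $m$ is the rate of fatal jumps from $y$ to $y+h$, and $p$ is the law of the place of death. A solution to Problem~(G) gives a generalized front with $\chi=\1_\Omega$, $p=\delta_\Theta$ and
\begin{equation}\label{eq:m}
m(y,h,t)=J(h)\,u(y,t)\big(1-\chi(y+h,t)\big).
\end{equation}

The following inequality is the core of the paper.

\begin{prop}\label{prop:key}
Let $(\chi,m,p)$ and $(\hat\chi,\hat m,\hat p)$ be generalized fronts, possibly with different initial sets, and let $Q=\chi+\hat\chi-2\chi\hat\chi$. For $r\in[0,1]$ let $\eta_r=p([0,r])\1_{\{r\le\Theta\}}$, and define $\hat\eta_r$ likewise. Then, for all $t\in[0,T]$,
\begin{multline}\label{eq:key}
\int_{\R^N}\big(Q(t)-Q(0)\big)+2\int_{Z_t}\min(m,\hat m)\,\eta_r\hat\eta_r\\
\le\int_{Z_t}\Big(|m-\hat m|+2m(1-\chi)+2\hat m(1-\hat\chi)\Big),
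\end{multline}
where $\chi$ and $\hat\chi$ are evaluated at the starting point $y$ of the jump.
\end{prop}

\begin{proof}
Let $g=\chi-\chi_0$ and $\hat g=\hat\chi-\hat\chi_0$. By (a), they are nonnegative and integrable, and
\[
\int g(t)\,\rho_\eps*\hat g(t)=\int_0^t\!\int_0^t\langle\mu_s,\rho_\eps*\hat\mu_{s'}\rangle\dd s'\dd s.
\]
Splitting the square along its diagonal, and adding the terms with $\chi_0$ and $\hat\chi_0$, we get
\[
\begin{aligned}
I_\eps&:=\int_0^t\big(\langle\mu_s,\rho_\eps*\hat\chi(s)\rangle+\langle\hat\mu_s,\rho_\eps*\chi(s)\rangle\big)\dd s\\
&=\int\big(g(t)\,\rho_\eps*\hat g(t)+g(t)\,\rho_\eps*\hat\chi_0+\hat g(t)\,\rho_\eps*\chi_0\big).
\end{aligned}
\]
Hence $I_\eps\to\int(\chi(t)\hat\chi(t)-\chi_0\hat\chi_0)$ as $\eps\to0$.

We now double the variable $y$. In the rest of the proof $\chi,m,p,\Theta,\eta_r$ are taken at $y$, the quantities with a hat are taken at $y'$, and $h,s$ are common to both. Let
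\[
a=\int\hat\chi(y'+\theta h,s)\dd p(\theta),\qquad \hat a=\int\chi(y+\theta h,s)\dd\hat p(\theta).
\]
Since $(\rho_\eps*\hat\chi)(y+\theta h)=\int\rho_\eps(y-y')\hat\chi(y'+\theta h)\dd y'$, the term $I_\eps$ is the integral of $\rho_\eps(y-y')(ma+\hat m\hat a)$. Also, $\int g(t)=\int_{Z_t}m$ and $\int\hat g(t)=\int_{Z_t}\hat m$. Therefore,
\begin{equation}\label{eq:doubled}
\int\big(Q(t)-Q(0)\big)=\lim_{\eps\to0}\int_{Z_t}\!\int_{\R^N}\rho_\eps(y-y')\big(m+\hat m-2ma-2\hat m\hat a\big)\dd y'.
\end{equation}

Let $b=p([0,\hat\Theta])$ and $\hat b=\hat p([0,\Theta])$. The measure $p$ does not depend on $y'$, and $\hat p$ does not depend on $y$. So Lemma~\ref{lem:path} and Fubini's theorem give, for a.e. $(y,y',h,s)$,
\[
a\ge\hat\chi b\ge b-(1-\hat\chi),\qquad \hat a\ge\chi\hat b\ge\hat b-(1-\chi).
\]
Suppose that $m\hat m>0$. By (b), $b=1$ if $\Theta\le\hat\Theta$, and $\hat b=1$ otherwise. In both cases $b+\hat b=1+b\hat b$. Moreover, $b\hat b\ge\eta_r\hat\eta_r$. Thus, whether $m\hat m$ vanishes or not,
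\[
\begin{aligned}
m+\hat m-2ma-2\hat m\hat a&\le|m-\hat m|+2\min(m,\hat m)(1-a-\hat a)\\
&\le|m-\hat m|-2\min(m,\hat m)\eta_r\hat\eta_r+2m(1-\chi)+2\hat m(1-\hat\chi).
\end{aligned}
\]
We insert this in \eqref{eq:doubled}. Since $m,\hat m\in L^1$ and $0\le\eta_r,\hat\eta_r\le1$, the continuity of translations in $L^1$ and in $L^1_{\rm loc}$ allows us to pass to the limit, and we get \eqref{eq:key}.
\end{proof}

Comparing a front with itself, we find that the relaxation is only apparent.

\begin{prop}\label{prop:rigid}
Let $(\chi,m,p)$ be a generalized front such that $m(y,h,t)\le C_0J(h)\chi(y,t)$ for $y\notin\Omega_0$. Then $\chi(t)$ is a characteristic function for every $t$, and $p=\delta_\Theta$ a.e. in $\{m>0\}$.
\end{prop}

\begin{proof}
Let $Y(t)=\int\chi(t)(1-\chi(t))$. Since $\chi=1$ in $\Omega_0$, we have $Y\le\int_{Z_T}m<\infty$, and \eqref{eq:key} gives
\[
Y(t)+\int_{Z_t}m\eta_r^2\le2\int_{Z_t}m(1-\chi)\le2C_0\int_0^tY.
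\]
By Gronwall's lemma $Y=0$, and then $m\eta_r=0$ a.e. for all rational $r\in[0,1]$. Thus $p([0,\Theta))=0$ a.e. in $\{m>0\}$, and the result follows from (b).
\end{proof}

To construct a solution, we let the hostile region absorb the fatal jumps at a large finite rate.

\begin{prop}\label{prop:existence}
Problem {\rm (G)} has a solution in $[0,T]$.
\end{prop}

\begin{proof}
\emph{Step 1: approximation.} For $k\in\mathbb N$ we couple \eqref{eq:u}, with datum $\min(u_0,k)$, to
\[
\partial_t\chi=(1-\chi)A_k,\qquad\chi(0)=\chi_0,
\]
where, omitting the time variable,
\[
\begin{aligned}
A_k(x)={}&k\int J(h)\int_0^1u(x-\theta h)\big(1-\chi(x+(1-\theta)h)\big)\e^{-kH_\chi(x-\theta h,h,\theta)}\dd\theta\dd h\\
&+\int J(h)\,u(x-h)\,\e^{-kH_\chi(x-h,h,1)}\dd h.
\end{aligned}
\]
In $A_k$ and in $\chi J*u$, replace for a moment $u$ by $u_+$ and $\chi$ by its truncation to $[0,1]$. The system is then Lipschitz on bounded sets for the supremum norm, and Picard iteration gives a local solution. As $A_k\ge0$, the function $\chi$ is nondecreasing in time and stays in $[0,1]$. Also, $0\le u\le k\e^{(1+\Lambda)t}$. So the truncations play no role, and the solution $(u^k,\chi^k)$ exists in $[0,T]$. The proof of Lemma~\ref{lem:u} shows that it satisfies \eqref{eq:bounds}.

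Define $m^k$ by \eqref{eq:m}, write $H^k=H_{\chi^k(t)}$, and let
\[
p^k_{y,h,t}=k\big(1-\chi^k(y+\theta h,t)\big)\e^{-kH^k(y,h,\theta)}\dd\theta+\e^{-kH^k(y,h,1)}\delta_1.
\]
This is a probability measure on $[0,1]$, and
\begin{equation}\label{eq:penalty}
\int H^k\dd p^k=\frac{1-\e^{-kH^k(y,h,1)}}k\le\frac1k.
\end{equation}
The change of variables $x=y+\theta h$ shows that $(\chi^k,m^k,p^k)$ satisfies (a).

\emph{Step 2: weak limit.} We have $m^k\le w:=J(h)v(y,t)\in L^1(Z_T)$. Hence $m^kp^k/w$ lies in the unit ball of the dual of the separable space $L^1(Z_T,w;C([0,1]))$. This dual consists of the bounded, weakly-$*$ measurable families of measures on $[0,1]$. So there are $0\le m\le w$ and probability measures $p_{y,h,t}$ such that, along a subsequence,
\begin{equation}\label{eq:young}
\int_{Z_T}m^k\int\Phi\dd p^k\to\int_{Z_T}m\int\Phi\dd p
\end{equation}
for every bounded measurable $\Phi(y,h,t,\theta)$ which is continuous in $\theta$.

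Let $g^k=\chi^k-\chi_0$. Taking $\Phi=\1_{\{s<t\}}\varphi(y+\theta h)$ we see that, for every $t$, $g^k(t)$ converges to $\int_0^t\mu_s\dd s$ against all bounded continuous $\varphi$. Since $0\le g^k\le1-\chi_0$, the limit has a density $g(t)$ with the same bounds, and the convergence is also weak-$*$ in $L^\infty$. The map $t\mapsto g(t)$ is continuous into $L^1$, so it has a jointly measurable version. With $\chi=\chi_0+g$, the triple $(\chi,m,p)$ satisfies (a). The bound $m^k\le C_0J(h)\chi^k(y,t)$ for $y\notin\Omega_0$ is linear, and passes to the limit.

\emph{Step 3: property} (b). Let $H=H_{\chi(t)}$, and fix $t$ and $\theta$. By Plancherel's theorem,
\[
\iint J(h)|H^k-H|^2\dd y\dd h=\int|\F(g^k(t)-g(t))|^2\,\sigma(\xi)\dd\xi,
\]
where $\sigma(\xi)=\int_0^\theta\!\int_0^\theta\F J((r-r')\xi)\dd r\dd r'$. This function is bounded, and it tends to $0$ at infinity by the Riemann--Lebesgue lemma. On the other hand, $\F(g^k(t)-g(t))$ is bounded in $L^2\cap L^\infty$ and tends to $0$ pointwise. Hence the integral tends to $0$.

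It follows that $H^k\to H$ in measure with respect to the finite measure $w\dd y\dd h$, for each $t$ and $\theta$. These functions are bounded by $1$ and $1$-Lipschitz in $\theta$, so $\int_{Z_T}w\sup_\theta|H^k-H|\to0$. Together with \eqref{eq:penalty} and \eqref{eq:young} for $\Phi=H$, this gives $\int_{Z_T}m\int H\dd p=0$, which is (b).

\emph{Step 4: conclusion.} By Proposition~\ref{prop:rigid}, $\chi(t)=\1_{\Omega_t}$ and $p=\delta_\Theta$ in $\{m>0\}$. As $g(t)$ is a characteristic function and $0\le g^k\le1$,
\[
\|\chi^k(t)-\chi(t)\|_1=\int g^k(t)+\int g(t)-2\int g^k(t)g(t)\to0.
\]
Let $u$ solve \eqref{eq:u} with this $\chi$. By \eqref{eq:bounds}, it vanishes outside $\Omega$. By \eqref{eq:diff} and Gronwall's lemma, $u^k\to u$ in $C([0,T];L^1)$. Hence $m$ is given by \eqref{eq:m}, and (a) is precisely \eqref{eq:stefan}.
\end{proof}

We can now state the main result.

\begin{teo}\label{thm:main}
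Problem {\rm (G)} has a unique solution $(u,\Omega)$, defined for all $t\ge0$. If $(\hat u,\hat\Omega)$ is a solution with the same $J$, $f$ and $\Sigma$, and $\hat u_0=u_0$ in $\Sigma$, then
\begin{equation}\label{eq:stability}
\|u(t)-\hat u(t)\|_1+|\Omega_t\triangle\hat\Omega_t|\le\e^{\Gamma(t)}\big(\|u_0-\hat u_0\|_1+|\Omega_0\triangle\hat\Omega_0|\big),
\end{equation}
where $\Gamma(t)=\Lambda t+2\int_0^t\|J*u(s)\|_\infty\dd s<\infty$.
\end{teo}

\begin{proof}
We may assume that $|\Omega_0\triangle\hat\Omega_0|<\infty$. For the fronts given by the two solutions, $Q=|\chi-\hat\chi|$ and $m(1-\chi)=\hat m(1-\hat\chi)=0$. Hence \eqref{eq:key} and \eqref{eq:m} yield
\[
|\Omega_t\triangle\hat\Omega_t|\le|\Omega_0\triangle\hat\Omega_0|+\int_0^t\!\int\Big((1-\hat\chi)J*|u-\hat u|+|\chi-\hat\chi|J*u\Big).
\]
We add the integral of \eqref{eq:diff}. Since $u=\hat u$ in $\Sigma$, we have $\int J*|u-\hat u|=\int\beta|u-\hat u|$, and these terms cancel. Thus the left-hand side $E(t)$ of \eqref{eq:stability} satisfies $E(t)\le E(0)+\int_0^t\Gamma'E$. This proves \eqref{eq:stability}, and hence uniqueness. The solutions given by Proposition~\ref{prop:existence} for different values of $T$ therefore agree, and define a global one.
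\end{proof}

\subsection{Comparison and regularity}
Two features of the symmetric cases are lost in general: ordered data need not remain ordered, and the habitat may change its topology.

\begin{prop}
Assume {\rm (H)}, $N=1$, $f=0$ and $\Sigma=\emptyset$. Let $u_0$ be continuous and positive exactly in $(-1,0)$, and let $\delta>0$ be small.
\begin{itemize}
\item[(i)] If $\Omega_0=(-1,0)$, $\hat\Omega_0=\R\setminus[0,\delta]$ and $\hat u_0=u_0$, then $|\Omega_1\setminus\hat\Omega_1|>0$.
\item[(ii)] If $\Omega_0=(-1,0)\cup(\delta,2\delta)$, then $[0,\delta]\subset\Omega_t$ after a finite time.
\end{itemize}
\end{prop}

\begin{proof}
(i) By~\cite[Section 3]{CQW}, $\Omega_1$ contains an interval $(0,s_1)$, with $s_1>0$ independent of $\delta$. By \eqref{eq:volume}, $\frac{\rm d}{{\rm d}t}|\hat\Omega_t^c|\ge-\|J\|_\infty M(0)|\hat\Omega_t^c|$. So $\hat\Omega_1^c$ is a subset of $[0,\delta]$ of positive measure, and it is enough to take $\delta<s_1$.

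(ii) Let $t_0=d/(8M(0))$ and $\delta<d/16$. By \eqref{eq:volume}, the hostile part of $(2\delta,d/2)$ has measure at least $d/4$ for $t\le t_0$. Since $u\ge\e^{-t}u_0$, jumps from $(-1,0)$ to this set occur at a rate at least $c>0$, independent of $\delta$. If $|[0,\delta]\setminus\Omega_{t_0}|>0$, all these jumps have their exit point in $[0,\delta]$. Then \eqref{eq:stefan} gives $ct_0\le\delta$, which is false for small $\delta$.
\end{proof}

The proof of (i) uses only \eqref{eq:heat} and the balance between mass and volume. Hence no extension of the model of~\cite{CQW} that keeps both can have a comparison principle.

We show next that there is no nucleation. Let $S_t$ be the support of the measure $\1_{\Omega_t}\dd x$.

\begin{prop}\label{prop:speed}
If $u_0$ is bounded and $j:=\int|h|J(h)\dd h<\infty$, then
\[
S_t\subset\Big\{x:\operatorname{dist}(x,S_s)\le j\int_s^t\|u(r)\|_\infty\dd r\Big\}\quad\text{for }0\le s<t.
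\]
\end{prop}

\begin{proof}
Let $\gamma(r)=j\int_s^r\|u\|_\infty$, and let $x_0$ be such that $R:=\operatorname{dist}(x_0,S_s)>\gamma(t)$. Put
\[
\psi(x,r)=(R-\gamma(r)-|x-x_0|)_+,\qquad Y(r)=\int_{\Omega_r}\psi(\cdot,r)^2,
\]
so that $Y(s)=0$. Almost every point of the segment from $y$ to its exit point lies in $\Omega_r$. Hence,
\[
\psi^2(y+\Theta h,r)\le\psi^2(y,r)+2|h|\int_0^1(\1_{\Omega_r}\psi)(y+\theta h,r)\dd\theta.
\]
Since $m\le\|u(r)\|_\infty J(h)\1_{\Omega_r}(y)$, we get $\langle\mu_r,\psi^2\rangle\le\|u(r)\|_\infty Y+2\gamma'\int_{\Omega_r}\psi$. By (a) and Fubini's theorem, $Y$ is absolutely continuous and
\[
Y'=\langle\mu_r,\psi^2\rangle-2\gamma'\int_{\Omega_r}\psi\le\|u(r)\|_\infty Y.
\]
Thus $Y(t)=0$, which implies that $x_0\notin S_t$.
\end{proof}

For data of bounded variation, \eqref{eq:stefan} becomes a formula for the normal velocity. We denote by $\partial^*\Omega_t$ the reduced boundary, by $\nu$ its outer normal, and by $\|Du\|$ the total variation of $u$.

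\begin{teo}\label{thm:BV}
Let $\Sigma=\emptyset$, and let $f$ be independent of $x$. If $u_0\in BV(\R^N)$ and $\Omega_0$ has finite perimeter, then
\begin{equation}\label{eq:BV}
\|Du(t)\|+\operatorname{Per}(\Omega_t)\le\e^{\Gamma(t)}\big(\|Du_0\|+\operatorname{Per}(\Omega_0)\big).
\end{equation}
Moreover, $\partial_t\1_\Omega=V\,\mathcal H^{N-1}|_{\partial^*\Omega_t}\dd t$, where
\[
V(x,t)=\int J(h)(h\cdot\nu)_+\int_0^{\Theta_{\Omega_t}(x,-h)}u(x-\theta h,t)\,\1_{\Omega_t^c}(x+(1-\theta)h)\dd\theta\dd h.
\]
\end{teo}

\begin{proof}
Apply \eqref{eq:stability} to the solution and its translate by $r\omega$, with $|\omega|=1$. Dividing by $r$ and letting $r\to0$ we get \eqref{eq:BV} for the derivatives in the direction $\omega$. Averaging in $\omega$ gives \eqref{eq:BV}.

Let $E=\Omega_t$ and $h\ne0$. We use the slicing theorem for sets of finite perimeter~\cite[Section 3.11]{AFP}. On almost every line parallel to $h$, the set $E$ is equivalent to a finite union of intervals with disjoint closures. Their forward ends are the points of $\partial^*E$ on that line where $h\cdot\nu>0$. Summing over these points and integrating over the lines amounts to integrating against $|h|^{-1}(h\cdot\nu)_+\mathcal H^{N-1}|_{\partial^*E}$.

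On such a line, almost every $y\in E$ with $y+h\notin E$ is written in a unique way as $y=x-\theta h$, with $x$ a forward end and $0<\theta<\Theta_E(x,-h)$. Then $P_E(y,y+h)=x$, and the length element is $|h|\dd\theta$. Therefore $\langle\mu_t,\varphi\rangle=\int_{\partial^*E}V\varphi\dd\mathcal H^{N-1}$.
\end{proof}

\section{The problem with a bounded habitat}\label{sect:bounded}

In this section we assume (H), $f=0$ and $\Sigma=\emptyset$. The set $\Omega_0$ is bounded, open and connected, and $u_0$ is bounded and nontrivial.

\medskip

\noindent\emph{Notation. } Let $\Omega_\infty=\bigcup_{n\in\mathbb N}\Omega_n$, and let $S_\infty$ be the support of $\1_{\Omega_\infty}\dd x$. Since $|\Omega_\infty|\le|\Omega_0|+M(0)$, the operator $\K\phi=\1_{\Omega_\infty}J*\phi$ is Hilbert--Schmidt and self-adjoint in $L^2(\Omega_\infty)$. Its kernel is nonnegative, so its norm $\kappa>0$ is its largest eigenvalue. As $|\F J|<1$ away from the origin, $\kappa<1$. Thus $\lambda=1-\kappa\in(0,1)$ is the first Dirichlet eigenvalue of $-\L$ in $\Omega_\infty$.

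\subsection{Asymptotic behaviour}

\begin{prop}\label{prop:decay}
We have $\|u(t)\|_\infty\le C\e^{-\lambda t}$ and $|\Omega_\infty\setminus\Omega_t|=M(t)$. In particular, $|\Omega_\infty|=|\Omega_0|+M(0)$. The set $S_\infty$ is compact, and its Hausdorff distance to $S_t$ is at most $C\e^{-\lambda t}$. The function $\Gamma$ in \eqref{eq:stability} and \eqref{eq:BV} is bounded.
\end{prop}

\begin{proof}
Since $u$ vanishes outside $\Omega_t$,
\[
\frac12\frac{\rm d}{{\rm d}t}\|u\|_2^2=\int u\,\K u-\|u\|_2^2\le-\lambda\|u\|_2^2.
\]
Hence $M(t)\le|\Omega_\infty|^{1/2}\|u(t)\|_2\le C\e^{-\lambda t}$. As $\partial_tu\le\|J\|_\infty M(t)-u$ and $\lambda<1$, the bound for $\|u(t)\|_\infty$ follows. The other statements are consequences of \eqref{eq:volume} and Proposition~\ref{prop:speed}.
\end{proof}

\subsection{Refined asymptotics}
We first check that $\Omega_\infty$ has the usual spectral properties of a domain.

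\begin{lema}\label{lem:eigen}
The eigenvalue $\kappa$ is simple, and it has an eigenfunction $\phi$ which is continuous and positive in $S_\infty$.
\end{lema}

\begin{proof}
Let $\phi\ge0$ be an eigenfunction, identified on $S_\infty$ with the continuous function $\kappa^{-1}J*\phi$. If it vanishes at $x\in S_\infty$, then it vanishes in $S_\infty\cap B(x,d)$. By Propositions~\ref{prop:speed} and~\ref{prop:decay}, each point of $S_\infty$ is joined to the connected set $S_0=\overline{\Omega_0}$ by a finite chain in $S_\infty$ with steps shorter than $d$. Hence $\phi$ has no zeros.

If now $\phi$ is any eigenfunction for $\kappa$, then $|\phi|$ also maximizes the Rayleigh quotient. So $\phi_+$ and $\phi_-$ belong to the eigenspace, and one of them is zero. Thus there is an eigenfunction which is positive, and no two eigenfunctions are orthogonal.
\end{proof}

We take $\|\phi\|_{L^2(\Omega_\infty)}=1$, and we denote by $\tau(x)=\int_0^\infty\1_{\Omega_s^c}(x)\dd s$ the time at which $x$ is colonized.

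\begin{teo}
There is a constant $\alpha_\infty>0$ such that, as $t\to\infty$,
\[
\big\|\e^{\lambda t}u(t)-\alpha_\infty\phi\,\big(1-\e^{-\kappa(t-\tau)_+}\big)\big\|_{L^\infty(\Omega_\infty)}\to0,\qquad
\e^{\lambda t}|\Omega_\infty\setminus\Omega_t|\to\alpha_\infty\int_{\Omega_\infty}\phi.
\]
\end{teo}

\begin{proof}
The function $z=\e^{\lambda t}u$ is bounded, and
\[
\partial_tz=\1_{\Omega_t}J*z-\kappa z=(\K-\kappa)z-G,\qquad G=\1_{\Omega_\infty\setminus\Omega_t}J*z.
\]
Let $\alpha(t)=\int z\phi$. Since $|\Omega_\infty\setminus\Omega_t|=M(t)$, and $\phi$ is bounded above and away from zero,
\[
0\le-\alpha'=\int G\phi\le CM(t)\int z\le CM(t)\alpha.
\]
As $M$ is integrable and $\alpha(0)>0$, the function $\alpha$ decreases to a limit $\alpha_\infty>0$.

By Lemma~\ref{lem:eigen} and the compactness of $\K$, the operator $\K-\kappa$ is negative definite, with a gap, on the orthogonal complement of $\phi$. Since $\|G\|_2\le CM(t)^{1/2}\to0$, the component of $z$ in that space tends to $0$. Thus $z(t)\to\alpha_\infty\phi$ in $L^2(\Omega_\infty)$, which gives the second limit. It also gives $J*z(t)\to\alpha_\infty\kappa\phi$ uniformly in $S_\infty$. The first limit now follows from
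\[
z(x,t)=\e^{-\kappa t}u_0(x)+\int_{\min(\tau(x),t)}^t\e^{-\kappa(t-s)}(J*z)(x,s)\dd s.\qedhere
\]
\end{proof}

\section{Convergence to the local problem}\label{sect:local}

We assume (H), $f=0$, $\Sigma=\emptyset$ and $u_0\in L^\infty(\R^N)$. The set $\Omega_0$ is again arbitrary.

\medskip

\noindent\emph{Notation. } Let $J_\eps=\eps^{-N}J(\cdot/\eps)$ and $\a=\frac1{2N}\int|h|^2J(h)\dd h$. We denote by $(u_\eps(t),\Omega^\eps_t)$ the solution with kernel $J_\eps$ at time $t/\eps^2$, and we write $g_\eps(t)=\1_{\Omega_t^\eps}-\chi_0$.

\medskip

\noindent\textsc{Problem (S)}: Find nonnegative functions $u,g\in L^\infty(\R_+;L^1\cap L^\infty)$, with $\nabla u\in L^2(\R^N\times\R_+)$ and $g$ nondecreasing in time, such that $\chi:=\chi_0+g\le1$, $u(1-\chi)=0$ a.e., and
\begin{equation}\label{eq:S}
u(t)+g(t)=u_0+\a\Delta W(t)\quad\text{for all }t>0,\qquad W(t)=\int_0^tu(s)\dd s.
\end{equation}

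\medskip

This is the usual weak formulation $\partial_t(u+\chi)=\a\Delta u$ of the one-phase Stefan problem; see~\cite{F}. The next lemma is classical, and we include its short proof.

\begin{lema}\label{lem:S}
Problem {\rm (S)} has at most one solution. For every $t$, $\chi(t)$ is the characteristic function of a set $\Omega_t$.
\end{lema}

\begin{proof}
By \eqref{eq:S}, $W(t)\in H^2(\R^N)$. In $\{\chi(t)<1\}$ we have $u_0=0$ and, by the monotonicity of $\chi$, $W(t)=0$. Hence $\Delta W(t)=0$ a.e. in this set, and $u(t)=\chi(t)=0$ there. This proves the second statement, and shows that $u(t)+g(t)$ determines $u(t)$ and $g(t)$.

For two solutions, $(g-\hat g)(u-\hat u)\ge0$. Multiplying the difference of the equations by $u-\hat u$ and integrating, we get
\[
\int_0^t\|u-\hat u\|_2^2+\frac\a2\|\nabla(W-\hat W)(t)\|_2^2\le0.\qedhere
\]
\end{proof}

\begin{teo}\label{thm:local}
Problem {\rm (S)} has a solution, and as $\eps\to0$,
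\[
u_\eps\to u\ \text{ in }L^1(\R^N\times(0,T))\ \text{ for all }T>0,\qquad|\Omega_t^\eps\triangle\Omega_t|\to0\ \text{ for all }t>0.
\]
\end{teo}

\begin{proof}
Since $u_\eps$ is a subsolution of the nonlocal heat equation in $\R^N$, we have $u_\eps\le\|u_0\|_\infty$. Also, $\int(u_\eps+g_\eps)(t)=M(0)$. The exit point of a fatal jump is within distance $\eps d$ of its target, and the total mass of such jumps is at most $M(0)$. Hence, for $\varphi\in C_c^\infty(\R^N)$,
\begin{equation}\label{eq:weak.eps}
\Big|\int\big(u_\eps(t)+g_\eps(t)-u_0\big)\varphi-\int_0^t\!\int u_\eps\,\frac{J_\eps*\varphi-\varphi}{\eps^2}\Big|\le\eps dM(0)\|\nabla\varphi\|_\infty.
\end{equation}
Moreover, $\eps^{-2}(J_\eps*\varphi-\varphi)\to\a\Delta\varphi$ uniformly, with supports in a fixed compact set.

Along a subsequence, $u_\eps\rightharpoonup u$ weakly-$*$ in $L^\infty(\R^N\times\R_+)$ and, by Helly's theorem, $g_\eps(t)\rightharpoonup g(t)$ for every $t$. Then \eqref{eq:weak.eps} shows that $u_\eps(t)$ converges weakly for every $t$. The limit is a version of $u$ which satisfies \eqref{eq:S}.

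Multiplying the equation by $u_\eps$, and using that $1-\F J(\xi)\ge c\min(|\xi|^2,1)$, we get
\[
\int_0^\infty\!\!\int\min(|\xi|^2,\eps^{-2})\,|\F u_\eps|^2\dd\xi\dd t\le C\|u_0\|_2^2.
\]
Hence $\nabla u\in L^2$, and $\|u_\eps-\rho_\delta*u_\eps\|_{L^2(\R^N\times\R_+)}\le C\delta$ for $\eps\le\delta$. Since $\rho_\delta*u_\eps\to\rho_\delta*u$ pointwise and boundedly, $u_\eps\to u$ in $L^2_{\rm loc}(\R^N\times[0,\infty))$. So the identity $u_\eps(1-\chi_0-g_\eps)=0$ passes to the limit, and $(u,g)$ solves Problem~(S). By Lemma~\ref{lem:S}, the whole family converges.

As $g(t)$ is a characteristic function and $0\le g_\eps\le1$, we also have $g_\eps(t)\to g(t)$ in $L^1_{\rm loc}$. Finally, testing \eqref{eq:S} with cut-off functions gives $\int(u+g)(t)=M(0)=\int(u_\eps+g_\eps)(t)$. Thus no mass escapes to infinity, and both convergences hold in $L^1$.
\end{proof}

\end{document}
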